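# A short proof of the Marklof–Strömbergsson asymptotics for the periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marklof and Strömbergsson determined the long-flight asymptotics of the collision kernel of the periodic Lorentz gas in the Boltzmann–Grad limit. We give a short proof of their theorem, in every dimension and with the same uniform error term. The limit profile is the mean volume of a convex set attached to a random lattice. The error is bounded one lattice at a time and then averaged by a single estimate on successive minima. We also recover the tail asymptotics of the free path length, and remove a logarithm from the error term in dimension three.

## 1. Introduction

Let $d\ge2$ and $n=d-1$, and let $B$ be the open unit ball in $\mathbb R^n$. Implied constants depend only on $d$.

The Boltzmann–Grad limit of the periodic Lorentz gas in $\mathbb R^d$ is governed by a kernel $\Phi_0(\xi,w,z)$, where $\xi>0$ is the flight length and $w,z\in B$ encode the impact and exit parameters [1, 2]. We recall its definition in §2. The kernel for a generic starting point and the two free path length densities are
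$$\Phi(\xi,w)=\int_\xi^\infty\!\!\int_B\Phi_0(\eta,w,z)\,dz\,d\eta,\qquad \Phi(\xi)=\int_B\Phi(\xi,w)\,dw,$$
$$\overline\Phi_0(\xi)=\frac1{\operatorname{vol}B}\int_B\int_B\Phi_0(\xi,w,z)\,dz\,dw.$$

### Previous results

Bourgain, Golse and Wennberg [5] and Golse and Wennberg [6] found the order of magnitude of the tail of the free path length. For $d=2$ the kernel is known explicitly, by work of Marklof–Strömbergsson, Caglioti–Golse and Bykovskii–Ustinov (see [3, §1]). For $d\ge3$, Strömbergsson [4] bounded its size and support. Marklof and Strömbergsson [3, Theorem 1.7] then found its asymptotics as $\xi\to\infty$.

Their proof is the only one I know for $d\geq3$. It constructs a fundamental domain for $\mathrm{SL}_d(\mathbb Z)$ adapted to the cusp, and compares unions of cut balls with a varying family of cut paraboloids. It then simplifies the resulting integrals by several changes of variable [3, §§3–5]. It also relies on Theorem 1.8, Corollary 1.4 and Propositions 1.9, 7.3 and 7.5 of [4].

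### Statements

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$ and $y^+=\max(y,0)$. For $t_1,t_2,\alpha\ge0$ put
$$Q_1(x)=|x'|^2-2x_1-\alpha x_2-2t_1,\qquad Q_2(x)=|x'|^2-2x_1+\alpha x_2-2t_2 .$$
When $n=1$, read $x'$, $x_2$ and $\alpha$ as $0$. To a lattice $\Lambda\subset\mathbb R^n$ attach the convex set
$$H(\Lambda;t_1,t_2,\alpha)=\{h\in\mathbb R^n:\ 4h\cdot x\le Q_j(x)^+\text{ for all }x\in\Lambda,\ j=1,2\}.$$
Let $\mathbb E_v$ denote expectation over a Haar-random lattice of covolume $v$, and define
$$F(t_1,t_2,\alpha)=\zeta(d)^{-1}\,\mathbb E_1\operatorname{vol}H(\Lambda;t_1,t_2,\alpha).$$

**Theorem A** ([3, Theorem 1.7]). *The function $F$ is bounded and continuous. For all $\xi>0$ and all $w,z\in B$ making an angle $\varphi\le\pi/2$,*
$$\Phi_0(\xi,w,z)=\xi^{-2+2/d}\,F\big(\xi^{2/d}(1-|z|),\ \xi^{2/d}(1-|w|),\ \xi^{1/d}\varphi\big)+O(E),$$
*where*
$$E=\begin{cases}\xi^{-2}&d=2,\\ \xi^{-2}\log\big(2+\min(\xi,\varphi^{-1})\big)&d=3,\\ \min\big(\xi^{-2},\ \xi^{-3+\frac2{d-1}}\varphi^{2-d+\frac2{d-1}}\big)&d\ge4.\end{cases}$$

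Letting $\xi\to\infty$ shows that $F$ is the function $F_{\mathbf 0,d}$ of [3].

For the integrated statements, put $t=\xi^{2/d}(1-|w|)$. Let $\mathcal L=\log(2+\min(\xi,t^{-1}))$ if $d=3$, and $\mathcal L=1$ otherwise.

**Theorem B.** *There are bounded continuous functions $G,F_d:[0,\infty)\to[0,\infty)$ of compact support such that, for $\xi\ge1$ and $w\in B$,*
$$\int_B\Phi_0(\xi,w,z)\,dz=\xi^{-3+2/d}G(t)+O(\xi^{-3}\mathcal L),\tag{B1}$$
$$\Phi(\xi,w)=\xi^{-2+2/d}F_d(t)+O(\xi^{-2}\mathcal L),\tag{B2}$$
$$\overline\Phi_0(\xi)=\frac{2^{2-d}}{d(d+1)\zeta(d)}\,\xi^{-3}+O(\xi^{-3-2/d}),\tag{B3}$$
$$\Phi(\xi)=\frac{\pi^{(d-1)/2}}{2^d\,d\,\Gamma(\frac{d+3}2)\,\zeta(d)}\,\xi^{-2}+O(\xi^{-2-2/d}).\tag{B4}$$

### What is new

The main contribution is the proof of Theorem A in §§3–5, together with the formula for $F$. It uses only the definition of $\Phi_0$ and three classical facts about lattices. No estimate from [3] or [4] is used anywhere in this paper.

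Theorem B is proved in §6. Statements (B2) and (B4) are Theorems 1.11 and 1.13 of [3]. Statement (B3) is their Theorem 1.14 without its extra factor $\log\xi$ for $d=3$. Statement (B1) removes a logarithmic factor from their Theorem 7.1 for every $d\ge3$. We do not treat their separate results on small $\xi$ or on the exact support of $\Phi_0$.

Several ideas come from the earlier work:

- Formula (1) below is used in [3, §2.2] for small $\xi$.
- The paraboloid limit is from [3], as is the fundamental-domain argument in §6.3 ([3, Lemma 7.2]).
- Passing to a lattice hyperplane is the basic principle of [4].

## 2. The kernel and three classical facts

Put $m=z+w$ and $M=|m|$. By definition, $\Phi_0(\xi,w,z)$ is the probability that a unimodular lattice in $\mathbb R^d$, conditioned to contain $(\xi,m)$, misses the cylinder $(0,\xi)\times(B+z)$.

If $(\xi,m)$ is imprimitive, the lattice meets the cylinder. On the lattices in which it is primitive, the conditional measure is defined to be $\zeta(d)^{-1}$ times the probability measure invariant under the stabiliser of $(\xi,m)$ [1, §7]. These lattices are
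$$\{(t\xi,\ x+tm):\ x\in\Lambda,\ t\equiv\chi(x)\bmod1\}.$$
Here $\Lambda\subset\mathbb R^n$ is Haar-random of covolume $1/\xi$, and the character $\chi$ is uniform in $\operatorname{Hom}(\Lambda,\mathbb R/\mathbb Z)$.

Write $p_1=z$ and $p_2=w$. Call $\chi$ *free* if
$$|x+tm-p_j|\ge1\qquad\text{whenever }x\in\Lambda,\ \ 0<t<1,\ \ t\equiv\chi(x),\ \ j=1,2 .$$
The conditions with $j=1$ say that the lattice misses the cylinder. The involution $(x,t)\mapsto(-x,1-t)$ exchanges them with those for $j=2$. Hence
$$\Phi_0(\xi,w,z)=\zeta(d)^{-1}\,\mathbb E_{1/\xi}f(\Lambda),\qquad f(\Lambda)=\mathbb P(\chi\text{ is free}\mid\Lambda).\tag{1}$$
The law of $\Lambda$ is orthogonally invariant. Throughout, we choose coordinates in which
$$m=Me_1,\qquad p_1=a_1e_1+se_2,\qquad p_2=a_2e_1-se_2,\qquad s\ge0 .$$

We use the following facts, in which $\Lambda^*$ is the dual lattice.

**Bases** [7, Ch. I]. If $y_1,\dots,y_n\in\Lambda$ are independent, then $\Lambda$ has a basis $b_i=\sum_{j\le i}c_{ij}y_j$ with $|c_{ij}|\le1$.

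**Transference** (Mahler; [7, Ch. VIII]). If the vectors of $\Lambda$ of length at most $R$ do not span $\mathbb R^n$, then $\Lambda^*$ has a primitive vector of length $O(1/R)$. The same conclusion holds if $\Lambda$ misses a ball of radius $R$, since then its vectors of length at most $R/n$ do not span.

**Siegel's formula** [8]. For $n\ge2$ and measurable $\Psi\ge0$,
$$\mathbb E_v\sum_{a\in\Lambda^*\text{ primitive}}\Psi(a,\Lambda\cap a^\perp)=\frac v{\zeta(n)}\int_{\mathbb R^n}\mathbb E\,\Psi(a,\Lambda')\,da,$$
where $\Lambda'$ is a Haar-random lattice in $a^\perp$ of covolume $v|a|$. Indeed, both sides define invariant measures on the $\mathrm{SL}_n(\mathbb R)$-homogeneous space of pairs $(a,\Lambda')$. The mean value theorem for primitive vectors fixes the constant.

## 3. Parabolic successive minima

Put
$$N(x)=|x_1|+|x'|^2 .$$
Let $\mu_i$ be the least number such that $\{N\le\mu_i\}$ contains $i$ independent vectors of $\Lambda$. Write
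$$\mu=\mu_n,\qquad W=\mu_1\cdots\mu_n .$$
The dilation $D_rx=(r^2x_1,rx')$ multiplies each $\mu_i$ by $r^2$ and the covolume by $r^{n+1}$. It takes Haar-random lattices to Haar-random lattices.

**Lemma 1.**

1. *A lattice of covolume $v$ satisfies $\mu_1W\ll v^2$.*
2. *We have $\mathbb E_vW\ll v^{2n/(n+1)}$.*
3. *For $n\ge2$ and $T>0$, we have $\mathbb E_1[W;\ T<\mu\le2T]\ll T^{-\gamma}$, where $\gamma=\frac{n+1}2-\frac1n$.*

*Proof.* We use induction on $n$. For $n=1$ we have $\mu_1=W=v$.

Let $n\ge2$, and suppose first that $1<\mu\le2$. Vectors of length at most $1/2$ have $N<1$, so transference gives a primitive $a\in\Lambda^*$ with $|a|\le C$. The lattice $\Lambda'=\Lambda\cap a^\perp$ has covolume $v|a|\ll v$.

Choose orthonormal coordinates on $a^\perp$ whose first axis contains the projection of $e_1$. Let $N'$ be the analogue of $N$ in these coordinates. On $a^\perp$ we have $N\le2N'$ wherever $N'\le1$, and hence $\min(N,2)\le2N'$ everywhere. It follows that
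$$\mu_i(\Lambda)\le2\mu_i(\Lambda')\quad(i<n),\qquad W(\Lambda)\le2^nW(\Lambda').$$
By induction, (1) of the lemma holds when $1<\mu\le2$. It holds in general because $D_r$ multiplies both sides by $r^{2n+2}$.

Siegel's formula and part 2 in dimension $n-1$ give
$$\mathbb E_v[W;\ 1<\mu\le2]\ll v\int_{|a|\le C}(v|a|)^{2-2/n}\,da\ll v^{3-2/n}.$$
Take $v=T^{-(n+1)/2}$ and apply $D_{\sqrt T}$. This bounds the expectation in part 3 by $O(T^nv^{3-2/n})=O(T^{-\gamma})$.

Summing over $T=1,2,4,\dots$ gives $\mathbb E_1W<\infty$. Part 2 follows by scaling. ∎

For each $\Lambda$, apply the fact on bases to independent vectors attaining the minima. This gives a basis with $N(b_i)\le n^2\mu_i$. Define a norm on $\mathbb R^n$ by
$$\sigma\Big(\sum c_ib_i\Big)=\sum|c_i|\,N(b_i).$$
Rounding each coordinate up or down, according to the sign of $h\cdot b_i$, gives:

**(R)** *For any $x,h\in\mathbb R^n$ there is a vector $e$ with $x+e\in\Lambda$, $h\cdot e\ge0$ and $N(e)+\sigma(e)\ll\mu$.*

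## 4. One lattice at a time

Fix $\Lambda$ of covolume $v$. Put $\tau_j=1-|p_j|$ and $\tau=\tau_1+\tau_2$. In this section $Q_j$ and $H$ have parameters $(\tau_1,\tau_2,\varphi)$. We compare $f(\Lambda)$ with
$$g(\Lambda)=v\operatorname{vol}H .$$
Statements that do not involve $f$ or freeness hold for all $\tau_1,\tau_2,\varphi\ge0$.

Call $\chi$ or $h$ *generic* if it vanishes at no nonzero point of $\Lambda$. Almost all are generic. Write $\|\cdot\|$ for the distance to the nearest integer.

### Necessary conditions

Put $\delta=1-\frac12(|z|^2+|w|^2)$ and $\nu=\frac12(z-w)$. Then
$$|\nu|^2+\tfrac14M^2=1-\delta,\qquad|\nu\cdot m|\le\delta,\qquad\delta\le\tau\le2\delta.$$

**Lemma 2.** *For any $w,z\in B$, if $\chi$ is generic and free, then*
$$\max\big\{\delta,\ \tfrac12M^2\|\chi(x)\|,\ 2|\nu\cdot x|\big\}\le|x|^2+|m\cdot x|\qquad(0\ne x\in\Lambda).\tag{2}$$

*Proof.* Take $t\in(0,1)$ with $t\equiv\chi(x)$, and put $y=x+(t-\frac12)m$. Freeness says $|y\pm\nu|^2\ge1$. Expanding gives
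$$\delta+t(1-t)M^2+2|\nu\cdot y|\le|x|^2+(2t-1)\,m\cdot x .$$
Now use $t(1-t)\ge\frac12\|\chi(x)\|$ and $2|\nu\cdot x|\le2|\nu\cdot y|+\delta$. ∎

For a sufficiently large constant $C_0$, call $\Lambda$ *admissible* if
$$\tau+\varphi|x_2|\le C_0N(x)\qquad(0\ne x\in\Lambda).$$

**Lemma 3.**

1. *If $\varphi\le\pi/2$ and $\chi$ is generic and free, then $\Lambda$ is admissible and $\|\chi(x)\|\le6N(x)$ on $\Lambda$.*
2. *If $h\in H$ is generic, then $\Lambda$ is admissible and $|h\cdot x|\le N(x)$ on $\Lambda$.*

*Proof.* In part 1 we may assume $0<N(x)\le1/12$, since the claims are trivial for larger $N(x)$. The right side of (2) is then at most $3N(x)$, so $\tau\le6N(x)\le1/2$. Since $M^2\ge2-2\delta$,
$$\|\chi(x)\|\le\tfrac12M^2\|\chi(x)\|+\delta\le6N(x).$$
Finally, $2s|x_2|\le2|\nu\cdot x|+2|x_1|\le5N(x)$, while $2s\ge Ms=|z||w|\sin\varphi\gg\varphi$.

In part 2, choose the sign of $x\ne0$ so that $h\cdot x>0$. The inequalities $4h\cdot x\le Q_j(x)$ give
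$$4h\cdot x+2\tau_1+\varphi x_2\le2N(x),\qquad 4h\cdot x+2\tau_2-\varphi x_2\le2N(x).$$
These and their sum give the claims. ∎

Applying Lemma 3 to the basis vectors shows that
$$g\ll W,\qquad\text{and}\qquad f\ll W\ \text{ if }\varphi\le\pi/2 .\tag{3}$$
An admissible lattice satisfies
$$\tau+\varphi^2\ll\mu,\qquad\quad|x_1|+\varphi|x_2|+\tau\ll\sigma(x)\quad(0\ne x\in\Lambda).\tag{4}$$
To bound $\varphi$, use (R) to round $\sqrt\mu\,e_2$ to a lattice point with $x_2\ge\sqrt\mu$ and $N(x)\ll\mu$. The other bounds follow from admissibility at the $b_i$, because $x$ has integer coordinates, not all zero.

### Perturbing the constraints

Let
$$K=\{h:\ |h\cdot b_i|\le6N(b_i)\text{ for all }i\}.$$
Thus $|h\cdot x|\le6\sigma(x)$ for $h\in K$ and $x\in\mathbb R^n$. For real $\lambda$ put
$$H_\lambda=\{h\in K:\ 4h\cdot x\le(Q_j(x)+\lambda\sigma(x))^+\text{ for all }x\in\Lambda,\ j=1,2\}.$$
By Lemma 3, $H_0$ and $H$ agree up to a null set.

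**Lemma 4.** *For $\lambda>0$ we have $v\operatorname{vol}(H_\lambda\setminus H_{-\lambda})\ll\lambda W$.*

*Proof.* Use the coordinates $h\cdot b_i/N(b_i)$. In them, $v\,dh$ is $\prod N(b_i)\ll W$ times Lebesgue measure, and $H_\lambda$ is a convex subset of $[-6,6]^n$.

If the cube of side $\lambda$ centred at $h$ lies in $H_\lambda$, then for all $x\in\Lambda$,
$$4h\cdot x+2\lambda\sigma(x)\le(Q_j(x)+\lambda\sigma(x))^+\le(Q_j(x)-\lambda\sigma(x))^++2\lambda\sigma(x).$$
So $h\in H_{-\lambda}$. Therefore $H_\lambda\setminus H_{-\lambda}$ lies in the inner boundary layer of $H_\lambda$ of thickness $O(\lambda)$. By convexity, that layer has volume $O(\lambda)$. ∎

### The comparison

**Proposition 5.** *Let $\varphi\le\pi/2$. If $\Lambda$ is not admissible, then $f=g=0$. If it is admissible, then*
$$|f-g|\ll W\min(1,\mu).$$

*Proof.* By Lemma 3 and (3), we may assume that $\Lambda$ is admissible and that $\mu$ is smaller than a suitable constant.

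The map $h\mapsto\chi_h$, where $\chi_h(x)=h\cdot x\bmod1$, is then injective on $K$ and carries $v\,dh$ to Haar measure on its image. By Lemma 3, the image contains every generic free character. Thus
$$f=v\operatorname{vol}A,\qquad A=\{h\in K:\ \chi_h\text{ is free}\}.$$
By Lemma 4 it suffices to prove $H_{-C\mu}\subset A\subset H_{C\mu}$ for a large constant $C$.

Define
$$P_j(u)=|u-p_j|^2-1-u_1^2=|u'|^2-2a_ju_1\mp2su_2-2\tau_j+\tau_j^2,$$
with the upper sign for $j=1$. We have $|p_j|\cos\varphi\le a_j\le1$, $M=a_1+a_2$ and $Ms=|z||w|\sin\varphi$. So (4) gives
$$a_j=1+O(\mu),\qquad M=2+O(\mu),\qquad2s=\varphi(1+O(\mu)).$$
Using (4) again,
$$P_j(x+tm)=Q_j(x)-4t+O(\mu\sigma(x))\qquad\big(x\in\Lambda,\ 0<t\le6\sigma(x)\big).\tag{5}$$

*The inclusion $H_{-C\mu}\subset A$.* Let $h\in H_{-C\mu}$, $x\in\Lambda$ and $t\in(0,1)$, with $k=h\cdot x-t\in\mathbb Z$. The involution $(x,t)\mapsto(-x,1-t)$ replaces $k$ by $-1-k$, so we may assume $k\ge0$. Then
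$$0<4t\le4h\cdot x\le Q_j(x)-C\mu\sigma(x).$$
By (5), $|x+tm-p_j|^2-1\ge P_j(x+tm)\ge0$ for both $j$. Hence $\chi_h$ is free.

*The inclusion $A\subset H_{C\mu}$.* Let $h\in A$ and $x\in\Lambda$, with $t=h\cdot x>0$, and put $u=x+tm$. By (5) it suffices to show
$$P_j(u)\ge-O(\mu\sigma(x)).\tag{6}$$
We may assume $P_j(u)<0$. Since $s^2+\tau\ll\mu$,
$$0>P_j(u)\ge\tfrac12|u'|^2-2a_ju_1-O(\mu).\tag{7}$$
In particular $u_1\ge-O(\mu)$. We claim that $u_1\le5L\mu(1+t)$ for a large constant $L$.

Suppose not. We shrink $x$ and round it to produce a point that violates freeness. By (7), $|u'|^2\le5u_1$. With $\theta=L\mu/u_1<1/(5+5t)$ we therefore have
$$0<\theta t<\tfrac15,\qquad\theta u_1=L\mu,\qquad|\theta u'|^2\le L\mu .$$
By (R) there is $\tilde x=\theta x+e\in\Lambda$ with $N(e)\ll\mu$ and $0\le h\cdot e\ll\mu$. Then $\tilde t=h\cdot\tilde x$ lies in $(0,1)$. The point $\tilde u=\tilde x+\tilde tm$ satisfies
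$$\tilde u_1=(L+O(1))\mu,\qquad|\tilde u'|\le(\sqrt L+O(1))\sqrt\mu,$$
with constants independent of $L$. Therefore
$$|\tilde u-z|^2-1\le|\tilde u|^2-2z\cdot\tilde u\le\big(-L+O(\sqrt L)\big)\mu+O(L^2\mu^2).$$
This is negative if we first take $L$ large and then $\mu$ small. That contradicts freeness and proves the claim.

We now know $|u_1|\ll\mu(1+t)$. There are two cases.

- If $t\ge1$, then (7) gives $P_j(u)\ge-O(\mu t)$, and $t\le6\sigma(x)$.
- If $t<1$, then freeness gives $P_j(u)\ge-u_1^2\ge-O(\mu|u_1|)$, and $|u_1|\le|x_1|+2t\ll\sigma(x)$.

In both cases (6) holds. ∎

## 5. Proof of Theorem A

**The profile.** By (3) and Lemma 1, $F\ll\mathbb E_1W<\infty$.

Fix $\Lambda$. Changing the three parameters by at most $\varepsilon$ changes $Q_j(x)$ by $O_\Lambda(\varepsilon\sigma(x))$, uniformly for $0\ne x\in\Lambda$. By Lemma 4, $\operatorname{vol}H$ is continuous in the parameters. Dominated convergence shows that $F$ is continuous.

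**The main term.** Put $r=\xi^{-1/d}$, $t_j=\tau_j/r^2$ and $\alpha=\varphi/r$. Write a lattice of covolume $1/\xi$ as $D_r\Lambda$, with $\Lambda$ unimodular. From the definition,
$$H(D_r\Lambda;\tau_1,\tau_2,\varphi)=r^2D_r^{-1}H(\Lambda;t_1,t_2,\alpha).$$
Taking volumes gives
$$\zeta(d)^{-1}\,\mathbb E_{1/\xi}\,g=\xi^{-2+2/d}F(t_1,t_2,\alpha).\tag{8}$$

**The error.** By (1), Proposition 5 and (4), the error is at most a constant times
$$\mathbb E_{1/\xi}\big[W\min(1,\mu);\ \mu\gg\varphi^2\big]=\xi^{-2}\,\mathbb E_1\big[W\min(\xi^{2/d},\mu);\ \mu\gg\alpha^2\big].$$
In the last expectation, the range $\mu\le1$ contributes at most $1$, and contributes only if $\alpha\ll1$. For $d=2$ this is the only range.

For $d\ge3$, Lemma 1 bounds the rest by a constant times
$$\sum_{\substack{T=1,2,4,\dots\\ T\gg\alpha^2}}\min(\xi^{2/d},T)\,T^{-\gamma}.\tag{9}$$

If $d=3$, then $\gamma=1$, and (9) is
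$$\ll\log\Big(2+\frac{\xi^{2/3}}{1+\alpha^2}\Big)\ll\log\big(2+\min(\xi,\varphi^{-1})\big).$$

If $d\ge4$, then $\gamma>1$, and (9) is
$$\ll\min(1,\alpha^{2-2\gamma})=\min\big(1,\ \xi^{-1+\frac2{d-1}}\varphi^{2-d+\frac2{d-1}}\big).$$

Multiplying by $\xi^{-2}$ gives $E$ in each case. This proves Theorem A. ∎

## 6. Proof of Theorem B

Define
$$G(t)=\int_0^\infty\!\!\int_{\mathbb R^{n-1}}F(t_1,t,|\psi|)\,d\psi\,dt_1,\qquad F_d(t)=\int_1^\infty y^{-3+2/d}G(y^{2/d}t)\,dy,$$
where $\mathbb R^0$ has measure $1$.

At any angle, $f>0$ implies $\tau\ll\mu_1$ by (2). So does $g>0$, by Lemma 3. Lemma 1 gives
$$\mu_1^{\,n+1}\le\mu_1^{\,n}\mu\le\mu_1W\ll v^2.\tag{10}$$
Hence $G$ has compact support, and $\Phi_0=0$ unless $\tau\ll\xi^{-2/d}$. In proving (B1) we may assume that $\xi$ is large and $t\ll1$.

### 6.1. Acute angles

Let $Y\ge0$ be a function of $\mu_1,\dots,\mu_n$. We claim that
$$\int_0^\infty\!\!\int_{\mathbb R^{n-1}}\mathbb E_v\big[Y;\ \Lambda\text{ admissible for }(\tau_1,\tau_2,|\psi|)\big]\,d\psi\,d\tau_1\ll v\,\mathbb E_v[Y;\ \tau_2\le C_0\mu_1].\tag{11}$$
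By orthogonal invariance in $x'$, we may replace $|\psi|x_2$ by $\psi\cdot x'$. Admissibility then requires $\tau_1,\tau_2\le C_0\mu_1$ and $(0,\psi)\in C_0\mathcal D$, where
$$\mathcal D=\{h:\ |h\cdot x|\le N(x)\text{ for all }x\in\Lambda\}\subset K.$$
The set $\mathcal D$ is convex and contains $e_1$. Hence
$$\operatorname{vol}_{n-1}(\mathcal D\cap e_1^\perp)\le n\operatorname{vol}\mathcal D\ll W/v.$$
The allowed pairs $(\tau_1,\psi)$ thus have measure $\ll\mu_1W/v\ll v$, which proves (11).

Taking $v=1$ and $Y=W$ gives $G(0)<\infty$. Since $F$ is nonincreasing in $t_2$, dominated convergence shows that $G$ is bounded and continuous. The same follows for $F_d$.

Parametrise $z$ by $\tau_1$ and by normal coordinates $\psi\in\mathbb R^{n-1}$ on the sphere at $w/|w|$, so that $|\psi|=\varphi$. Then
$$dz=\rho\,d\psi\,d\tau_1,\qquad\rho=(1-\tau_1)^{n-1}(\sin\varphi/\varphi)^{n-2}.$$
Set $\rho=0$ and $\rho f=0$ when $\tau_1>1$ or $\varphi>\pi/2$. Then $|\rho-1|\ll\min(1,\tau_1+\varphi^2)$ everywhere.

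By Proposition 5, (3) and (4), the difference $\rho f-g$ is $O(W\min(1,\mu))$, and it vanishes unless $\Lambda$ is admissible. So (8), (11) and scaling give
$$\int_{\varphi\le\pi/2}\Phi_0\,dz=\xi^{-3+2/d}G(t)+O\Big(\xi^{-3}\,\mathbb E_1\big[W\min(\xi^{2/d},\mu);\ t\le C_0\mu_1\big]\Big).$$
By (10), the condition $t\le C_0\mu_1$ forces $\mu\ll t^{-n}$. Summing the terms of (9) over $1\le T\ll t^{-n}$ shows that the last expectation is $O(\mathcal L)$.

### 6.2. Obtuse angles

To finish (B1), we show that the angles $\varphi>\pi/2$ contribute $O(\xi^{-3})$.

**Lemma 6.** *Let $1\le k\le n$ and $\ell,\omega\in\mathbb R^k$, with $|\ell|\le1$. Take a Haar-random lattice $\Lambda\subset\mathbb R^k$ of covolume $v$ and a uniform character $\chi$. The probability that*
$$\max\{\tfrac12\|\chi(x)\|,\ |\omega\cdot x|\}\le|x|^2+|\ell\cdot x|\qquad\text{for all }x\in\Lambda\tag{12}$$
*is $O\big(v^{2k/(k+1)}(1+|\omega|)^{-k}\big)$.*

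*Proof.* Take $\ell$ along $e_1$. Then (12) implies $\|\chi\|\le4N$ on $\Lambda$. So its probability is
$$\ll\min(1,\mathbb E_vW)\ll\min(1,v^{2k/(k+1)}).\tag{13}$$
This suffices if $|\omega|<2$.

If $|\omega|\ge2$, the inequality $|\omega\cdot x|\le|x|^2+|\ell\cdot x|$ fails on a ball of radius $\gg|\omega|$ centred at $\omega/4$. So $\Lambda$ misses this ball. For $k=1$ this forces $v\gg|\omega|$, which gives the claim.

For $k\ge2$, transference gives a primitive dual vector $a$ with $|a|\ll1/|\omega|$. Condition (12) restricts to a condition of the same form on $a^\perp$. Siegel's formula and (13) in dimension $k-1$ bound the probability by a constant times
$$v|\omega|^{-k}\min(1,v^{2(k-1)/k})\le v|\omega|^{-k}\,v^{(k-1)/(k+1)}.\qquad∎$$

Now let $\varphi>\pi/2$ and $M>0$, and suppose that a generic free character exists. Since $\xi$ is large, $\delta\le1/6$. Also $|\nu|^2\ge(1-\delta)/2$. At $x=\nu$ we have
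$$2|\nu\cdot x|-|x|^2-|m\cdot x|\ge|\nu|^2-\delta\ge\tfrac14 .$$
By (2), $\Lambda$ misses a ball of fixed radius. Hence $\mu\gg1$ by (R). For $n=1$ this is impossible, because $\mu=1/\xi$.

For $n\ge2$, (10) gives $\tau\ll\mu_1\ll\xi^{-2/n}$, and transference gives a primitive dual vector $a$ with $|a|\le C$. Put $k=n-1$. By (2), the lattice $M^{-1}(\Lambda\cap a^\perp)$, with the character $x\mapsto\chi(Mx)$, satisfies (12). Here $\ell$ and $\omega$ are the projections of $m/M$ and $2\nu/M$ to $a^\perp$.

Siegel's formula and Lemma 6 now give
$$\begin{aligned}\Phi_0&\ll\xi^{-1}\big(\xi^{-1}M^{-k}\big)^{2k/n}\int_{|a|\le C}\Big(1+\frac{\sin\angle(a,\nu)}M\Big)^{-k}da\\&\ll\xi^{-3+2/n}\,M^{-k+2k/n}\log(4/M).\end{aligned}$$
The last step uses $\int_0^{\pi/2}(1+\theta/M)^{-k}\theta^{k-1}d\theta\ll M^k\log(4/M)$.

The points $z$ with $\kappa/2<|z+w|\le\kappa$ and $1-|z|\ll\xi^{-2/n}$ have volume $O(\kappa^k\xi^{-2/n})$. Summing over $\kappa=2,1,\frac12,\dots$ gives
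$$\int_{\varphi>\pi/2}\Phi_0\,dz\ll\xi^{-3}\sum_\kappa\kappa^{2k/n}\log(4/\kappa)\ll\xi^{-3}.$$
This proves (B1). Integration in $\xi$ gives (B2).

### 6.3. The constant

We compute $\int_0^\infty G$. As before, we may replace $|\psi|x_2$ by $\psi\cdot x'$ in $Q_j$.

Testing the constraints on lattice points $\pm Te_1+O_\Lambda(1)$, with $T\to\infty$, shows that $-\frac12\le h_1\le0$ on $H$. So write
$$h=-\tfrac\beta2(1,c),\qquad0<\beta<1,\quad c\in\mathbb R^{n-1},\qquad dh=2^{-n}\beta^{n-1}\,d\beta\,dc .$$
Put
$$u=\big((1-\beta)(x_1+c\cdot x'),\ x'\big),\qquad y_j=\big(t_j+\tfrac12|c\mp\tfrac\psi2|^2,\ c\mp\tfrac\psi2\big).$$
Then $h\cdot x>0$ if and only if $u_1<0$, and
$$Q_j(x)-4h\cdot x=|(y_j+u)'|^2-2(y_j+u)_1 .$$
For fixed $\beta$ and $c$, the points $u$ form a Haar-random lattice $\Lambda'$ of covolume $1-\beta$. Its law does not depend on $c$.

Let $\Pi=\{y:|y'|^2<2y_1\}$. The identity above says that $h\in H$ exactly when each $y_j$ has the least first coordinate among the points of $(y_j+\Lambda')\cap\Pi$.

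Almost surely $\Lambda'\cap e_1^\perp=\{0\}$, and then every coset of $\Lambda'$ has exactly one such lowest point in $\Pi$. The lowest points therefore form a fundamental domain, of volume $1-\beta$.

The map $(t_1,t_2,c,\psi)\mapsto(y_1,y_2)$ is a volume-preserving bijection onto $\Pi\times\Pi$. Hence
$$\zeta(d)\int_0^\infty G(t)\,dt=2^{-n}\int_0^1\beta^{n-1}(1-\beta)^2\,d\beta=\frac{2^{2-d}}{n\,d(d+1)} .$$

Finally, integrate (B1) over $w$ in polar coordinates. Only $t\ll1$ contributes. On that range $|w|^{n-1}=1+O(\xi^{-2/d})$, and $\mathcal L\ll\log(2+t^{-1})$, which is integrable in $t$. Thus
$$\overline\Phi_0(\xi)=n\,\xi^{-3}\int_0^\infty G(t)\,dt+O(\xi^{-3-2/d}).$$
This is (B3). Statement (B4) follows from $\Phi(\xi)=\operatorname{vol}(B)\int_\xi^\infty\overline\Phi_0$ and $\operatorname{vol}B=\pi^{(d-1)/2}/\Gamma(\frac{d+1}2)$. ∎
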